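# A one-page proof of the Lichnerowicz estimate for convex Kähler domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guedj, Kolev and Yeganefar proved that, on a compact convex Kähler domain with $\operatorname{Ric}\ge k>0$, the first Dirichlet eigenvalue of the $\bar\partial$-Laplacian is at least $k$. They also proved that equality forces a totally geodesic boundary and a nontrivial holomorphic vector field. We prove the whole theorem by applying one elementary Riemannian identity to $\nabla u$ and to $J\nabla u$, where $u$ is an eigenfunction, and adding the results. The proof needs no Kähler curvature identity, no Reilly formula and no elliptic unique continuation theorem.

## 1. Introduction

Let $M$ be a compact connected domain with smooth boundary in a Kähler manifold with metric $g=\langle\cdot,\cdot\rangle$ and complex structure $J$. Let $\nu$ be the outward unit normal, $\mathrm{II}(v,w)=\langle\nabla_v\nu,w\rangle$ the second fundamental form of $\partial M$, and $H=\operatorname{tr}\mathrm{II}$. As in [GKY], *convex* means $\mathrm{II}\ge0$, and eigenvalues are those of the $\bar\partial$-Laplacian, which on functions is $-\frac12\operatorname{div}\nabla$.

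**Theorem** (Guedj–Kolev–Yeganefar [GKY, Theorem 1.1]). *Suppose that $M$ is convex and that $\operatorname{Ric}\ge kg$ with $k>0$. Then the first Dirichlet eigenvalue satisfies $\lambda\ge k$. If $\lambda=k$, then $\partial M$ is totally geodesic and $M$ carries a nontrivial holomorphic vector field.*

### Previous results

The estimate for closed Kähler manifolds is due to Lichnerowicz [L], and the Riemannian analogue with boundary is due to Reilly [R]. I know of two routes to the estimate above.

1. The original proof, in the 2011 preprint of [GKY], integrates the Bochner–Kodaira formula for $(0,1)$-forms and analyses a complex boundary term. It settles the equality case by elliptic unique continuation from the boundary.
2. Blacker and Seto [BS] extend the inequality to the $p$-Laplacian, $p\ge2$, by a real argument whose key observation they credit to [GKY]. For $p=2$, they split the Hessian into its $J$-invariant and $J$-anti-invariant parts and apply Reilly's formula. They then evaluate the cross term by a second curvature computation, which uses the Bianchi identity and the Kähler symmetries of the curvature tensor. They do not treat equality.

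Both papers note that the inequality needs only $H+\mathrm{II}(J\nu,J\nu)\ge0$ on the boundary. A related integral formula is in [W], and Dirichlet estimates under other curvature assumptions are in [LW].

### What is new

The contribution is a shorter and more elementary proof. The theorem is not new, and the integral inequality (4) below is the one that the earlier proofs also reach. There are two simplifications.

* **No Kähler curvature computation is needed.** The trace of the definition of curvature gives an identity for any vector field on any Riemannian manifold. We add its instances for $\nabla u$ and $J\nabla u$ and apply the divergence theorem once. This replaces the Bochner–Kodaira formula in the first route, and both Reilly's formula and the second curvature computation in the other.
* **The equality case needs no further elliptic theory.** At equality $\nabla u$ is holomorphic, so the identity theorem for holomorphic functions replaces elliptic unique continuation.

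The vector field identity is classical and underlies Yano's integral formula [Y1, Y2]. We reprove it below. Passing from $\nabla u$ to the divergence-free field $J\nabla u$ is also a classical device, from the study of Killing fields on closed Kähler manifolds (see [L]).

The only analytic facts we use are the existence of an eigenfunction smooth up to the boundary, the divergence theorem, and the identity theorem for $C^1$ solutions of the Cauchy–Riemann equations.

## 2. The proof

For a vector field $V$, let $\nabla V$ denote the endomorphism $E\mapsto\nabla_EV$, so that $\operatorname{div}V=\operatorname{tr}\nabla V$.

**Lemma.** *On a Riemannian manifold, every vector field $V$ satisfies*
$$
\operatorname{div}(\nabla_VV)=V(\operatorname{div}V)+\operatorname{tr}\big((\nabla V)^2\big)+\operatorname{Ric}(V,V).\tag{1}
$$

*Proof.* Put $B=\nabla V$. Since $[E,V]=BE-\nabla_VE$, the definition of curvature reads
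$$
R(E,V)V=\nabla_E\nabla_VV-\nabla_V(BE)-B[E,V]=\nabla_E(\nabla_VV)-(\nabla_VB)E-B^2E .
$$
Take the trace in $E$. ∎

*Proof of the theorem.* Let $u\not\equiv0$ be a real eigenfunction, so that $\operatorname{div}\nabla u=-2\lambda u$ on $M$ and $u=0$ on $\partial M$. Put
$$
X=\nabla u,\qquad A=\nabla X,\qquad W=\nabla_XX+\nabla_{JX}(JX).
$$
Then $X\not\equiv0$, and $A$ is symmetric. Since $J$ is parallel, $\nabla(JX)=JA$ and $W=AX+JAJX$.

**The divergence of $W$.** We have $X(\operatorname{div}X)=-2\lambda|X|^2$. Since $J$ is skew and $A$ is symmetric, $\operatorname{div}(JX)=\operatorname{tr}(JA)=0$. For the same reason $S=JA-AJ$ is symmetric, and $J^2=-1$ gives
$$
|S|^2=\operatorname{tr}(S^2)=2\operatorname{tr}(A^2)+2\operatorname{tr}\big((JA)^2\big).
$$
Adding (1) for $V=X$ and for $V=JX$, we obtain
$$
\operatorname{div}W=-2\lambda|X|^2+\tfrac12|S|^2+\operatorname{Ric}(X,X)+\operatorname{Ric}(JX,JX).\tag{2}
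$$

**The flux of $W$.** Along $\partial M$ we have $X=f\nu$, where $f=\partial_\nu u$. Differentiating along a vector $v$ tangent to $\partial M$ gives $\langle Av,v\rangle=f\,\mathrm{II}(v,v)$. Since $\operatorname{tr}A=-2\lambda u=0$ on $\partial M$, it follows that $\langle A\nu,\nu\rangle=-fH$. The vector $J\nu$ is tangent to $\partial M$, so
$$
\langle W,\nu\rangle=f\langle A\nu,\nu\rangle-f\langle AJ\nu,J\nu\rangle=-|X|^2\big(H+\mathrm{II}(J\nu,J\nu)\big).\tag{3}
$$

**The estimate.** By (2), (3), the divergence theorem and $\operatorname{Ric}\ge kg$,
$$
2(\lambda-k)\int_M|X|^2\ \ge\ \frac12\int_M|S|^2+\int_{\partial M}|X|^2\big(H+\mathrm{II}(J\nu,J\nu)\big).\tag{4}
$$
Both integrands on the right are nonnegative, the second by convexity. Hence $\lambda\ge k$.

**Equality.** If $\lambda=k$, both of these integrands vanish identically. For every vector field $E$,
$$
(\mathcal L_XJ)E=[X,JE]-J[X,E]=-AJE+JAE=SE=0 .
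$$
These are the Cauchy–Riemann equations for $X$. Thus $X-iJX$ is a nontrivial holomorphic vector field on $M$.

Suppose that $\mathrm{II}\neq0$ at some $p\in\partial M$. By convexity $H>0$ near $p$, so $X=0$ on $\Omega\cap\partial M$ for a small ball $\Omega$ about $p$ in the ambient manifold. On $\Omega\cap\partial M$, therefore, $A$ kills every vector tangent to $\partial M$. It also kills $\nu$, because $JA\nu=AJ\nu=0$. So $X$ vanishes there together with its first derivatives.

Extend $X$ by zero to $\Omega\setminus M$. The result is a $C^1$ solution of the Cauchy–Riemann equations on the connected open set $\operatorname{int}M\cup\Omega$, and it vanishes on the nonempty open set $\Omega\setminus M$. The identity theorem gives $X\equiv0$, a contradiction. Hence $\mathrm{II}\equiv0$, that is, $\partial M$ is totally geodesic. ∎

## 3. Remarks

**Nothing in the earlier statements is lost.** Convexity was not used to derive (4). So $\lambda\ge k$ holds under the weaker condition $H+\mathrm{II}(J\nu,J\nu)\ge0$ of [GKY], and equality still yields a nontrivial holomorphic vector field. If $\partial M=\emptyset$ and $\lambda$ is the first nonzero eigenvalue, integrating (2) gives Lichnerowicz's theorem.

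**Sharpness.** Let $M=S^2_+\times N$, where $S^2_+$ is a hemisphere of Gauss curvature $k$ and $N$ is a closed Kähler manifold with $\operatorname{Ric}\ge kg$, or a point. The boundary is totally geodesic. The height function $u$ on $S^2_+$ vanishes on it and satisfies $\operatorname{div}\nabla u=-2ku$. Thus equality occurs in every dimension.

**Why the second curvature computation disappears.** The auxiliary field in [BS] is the metric dual of the one-form $v\mapsto\operatorname{Hess}u(J\nabla u,Jv)$. Its divergence is found there by tracing over both frames $(e_i)$ and $(Je_i)$. This produces $\sum_iR(e_i,Je_i,\nabla u,J\nabla u)$, which must then be converted into Ricci curvature. But that field is just $-\nabla_{JX}(JX)$. Written this way, its divergence is an instance of (1), and the Ricci term appears directly. In particular, our proof never uses even the $J$-invariance of the Ricci tensor. Each of $X$ and $JX$ contributes one copy of $k$ to the bound $2\lambda\ge2k$.
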